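\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs,tikz,tikz-cd}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\kk}{\boldsymbol{k}}
\newcommand{\Gz}{\mathscr{G}^\ast}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\La}{\varLambda}

\begin{document}

\title[Relative Ginzburg algebras without flow trees]{Relative Ginzburg algebras from Legendrian unknot links, without flow trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Asplund's theorem that the Chekanov--Eliashberg dg-algebra of the singular Legendrian unknot link of a quiver with a frozen subquiver is the relative Ginzburg algebra, compatibly with the boundary dg-subalgebra. A grading by the arrows of the quiver determines the differential up to scalars. The scalars that matter are fixed by a Lagrangian cylinder filling the Hopf link and by the identity $\partial^2=0$. No gluing formula is used, and the only disk count that we need to know is the one for a single unknot.
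\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a field $\kk$, a finite quiver $Q$, possibly with loops and multiple arrows, and a subquiver $F$ whose vertices and arrows we call \emph{frozen}. The subcritical Weinstein $2n$-manifold $Z_0(Q)$ has a $0$-handle for each vertex and a $1$-handle for each arrow. Its boundary contains a singular Legendrian $\La(Q,F)$, introduced by Asplund \cite{A}, with one unknot $\La_v$ for each vertex $v$. The unknots at the two ends of an arrow reach each other through its $1$-handle. They clasp if the arrow is not frozen, and they meet in a transverse double point if it is.

Treating the frozen components as a stop gives a Chekanov--Eliashberg dg-algebra with a boundary dg-subalgebra $\cB$. Its algebraic counterpart is the relative Ginzburg algebra $\Gz_n(Q,F)$ with the map $G$ of Definition~\ref{dfn:ginzburg}. We give a new proof of the following result, \cite[Theorem 1.1]{A}.

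\begin{thm}\label{thm:main}
For every $n\geq 4$ and every pair $F\subset Q$ there is a commutative square of dg-algebras
\[
\begin{tikzcd}[row sep=scriptsize]
\cB \rar[hook] \dar & CE^\ast(\La(Q,F);Z_0(Q)) \dar \\
\Gz_{n-1}(F) \rar{G} & \Gz_n(Q,F)
\end{tikzcd}
\]
whose vertical maps are quasi-isomorphisms.
\end{thm}

\begin{rmk}
The proof also covers $n=3$ when $F$ has no arrows. We do not treat the other cases with $n=3$ mentioned in \cite[Remark 1.2]{A}.
\end{rmk}

\subsection{Related results}
To our knowledge, the proof in \cite{A} is the only earlier one that allows frozen arrows. None of the following computations is used here.
\begin{itemize}
\item In \cite{A} the pair is cut up by a simplicial decomposition. Four kinds of local dg-algebras are computed from Morse flow trees, with signs. They are assembled with the gluing formula of \cite{Atangle}, and compared with the Ginzburg algebras by explicit chain homotopies. The identity $\partial^2=0$ is used there to fix signs. We use it to show that the relevant disks exist.
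\item The case $F=\varnothing$ is \cite[Corollary 4.16]{Asimp}. Karabas--Lee \cite{KL} compute the wrapped Fukaya categories of general plumbings by sectorial descent.
\item Trees were treated earlier by Etg\"u--Lekili \cite{EtL} for $n=2$, and by Ekholm--Lekili \cite{EL} in higher dimensions through Koszul duality. Rydholm \cite{R} treats links of affine type $A$. He computes in a $1$-jet space after adding a subcritical stop, and we make the same reduction.
\end{itemize}

\subsection{Outline of the proof}
\begin{enumerate}
\item One explicit front for $\La(Q,F)$ has a single Reeb chord for each vertex and at most two for each arrow.
\item The differential preserves homology classes in the graph of $Q$. Together with the degrees, this leaves very few possible terms.
\item The coefficients at a non-frozen arrow are those of a Hopf link. Its cylinder filling shows that they are nonzero and of opposite sign.
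\item The extra generators at a frozen arrow cancel, because $\partial^2=0$.
\end{enumerate}
The argument is run first without frozen arrows. In one dimension lower, that case computes $\cB$, and the same argument then gives the general case.

\section{Relative Ginzburg algebras}

Our dg-algebras are cohomologically graded, with one idempotent for each vertex, and paths are composed from left to right. We use two standard properties of semifree dg-algebras over a field. Pushout along a semifree extension preserves quasi-isomorphisms. A quasi-isomorphism between semifree algebras, or between pairs $\cB\subset\cC$ with $\cB$ semifree and $\cC$ semifree over $\cB$, has a homotopy inverse.

For $A\subset Q_1$ put
\[
[g,g^\ast]^A_v=\sum_{A\ni e\colon v\to\bullet}g_eg_e^\ast-\sum_{A\ni e\colon\bullet\to v}g_e^\ast g_e .
\]

\begin{dfn}\label{dfn:ginzburg}
The dg-algebra $\Gz_n(Q,F)$ is freely generated by an arrow $g_e$ of degree $0$ for each $e\in Q_1$, a reversed arrow $g_e^\ast$ of degree $2-n$ for each $e\notin F_1$, and a loop $h_v$ of degree $1-n$ for each $v\notin F_0$. The only nonzero differentials of generators are $dh_v=[g,g^\ast]_v^{Q_1\smallsetminus F_1}$.

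We write $g_e,g_e^\vee,b_v$ for the generators of $\Gz_{n-1}(F):=\Gz_{n-1}(F,\varnothing)$. They have degrees $0$, $3-n$, $2-n$, and $db_v=[g,g^\vee]^{F_1}_v$. The map $G$ is given by
\[
g_e\mapsto g_e,\qquad g_e^\vee\mapsto 0,\qquad b_v\mapsto[g,g^\ast]^{Q_1\smallsetminus F_1}_v .
\]
\end{dfn}

These algebras carry a \emph{weight} grading by $\Z^{Q_1}$. The weight of $g_e$ is $e$, that of $g_e^\ast$ and $g_e^\vee$ is $-e$, and that of $h_v$ and $b_v$ is $0$.

From now on we assume that $n\geq4$, or that $n=3$ and $F_1=\varnothing$. Let $F^+=F\cup Q_0$ be the result of freezing all vertices. Consider the graded algebra
\begin{equation}\label{eq:A}
\cA=\Gz_{n-1}(F^+)\big\langle\, g_e\ (e\notin F_1),\ \ g_e^\ast\ (e\in Q_1),\ \ a_v\ (v\in Q_0)\,\big\rangle,
\end{equation}
where $g_e$ and $g_e^\ast$ have the degrees and weights above, and $a_v$ is a loop of degree $1-n$ and weight $0$. Let $\partial$ be \emph{any} differential on $\cA$ that extends $d$ and preserves weights.

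\begin{lma}\label{lma:shape}
We have $\partial g_e=0$ for all $e$, and $\partial g_e^\ast=0$ for $e\notin F_1$. There are scalars $\gamma_e,\lambda_v,\alpha_e,\beta_e$ such that $\partial g_e^\ast=\gamma_eg_e^\vee$ for $e\in F_1$, and
\[
\partial a_v=\lambda_vb_v-\sum_{e\colon v\to\bullet}\alpha_e\,g_eg_e^\ast+\sum_{e\colon\bullet\to v}\beta_e\,g_e^\ast g_e+r_v .
\]
Here $r_v$ is a combination of words with two letters $g$ and two letters $g^\vee$, all frozen. If every $\lambda_v$ is nonzero, then so is every $\gamma_e$.
\end{lma}

\begin{proof}
There are no words of positive degree, so $\partial g_e=0$. A word of weight $-e$ contains $g_e^\ast$ or $g_e^\vee$. If its degree is $3-n$, it consists of $g_e^\vee$ and letters $g$, and the weight rules out the latter.

Consider a word of degree $2-n$ and weight $0$. Its letters of nonzero degree are one $b_v$, or one $g_e^\ast$, or (for $n=4$) two letters $g^\vee$. The weight then determines its letters $g$, which gives the formula for $\partial a_v$.

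Finally, let $e$ be frozen with tail $v$. Since $\partial r_v=0$, the coefficient of $g_eg_e^\vee$ in $\partial^2a_v$ is $\lambda_v-\alpha_e\gamma_e$. Hence $\alpha_e\gamma_e=\lambda_v$.
\end{proof}

\begin{lma}\label{lma:cancel}
Suppose that $\lambda_v=1$ for all $v$, and that $\alpha_e=\beta_e\neq0$ for all $e\notin F_1$. Then there is a weight preserving quasi-isomorphism
\[
\overline{\cA}:=\cA/(b_v: v\notin F_0)\longrightarrow\Gz_n(Q,F)
\]
that restricts to $G$ on $\Gz_{n-1}(F)$ and sends $a_v$ to $-h_v$ for $v\notin F_0$.
\end{lma}

\begin{proof}
Rescale $g_e^\ast$ so that $\alpha_e=\beta_e=1$ for $e\notin F_1$. For $v\notin F_0$ put $h_v=-a_v$. No frozen arrow meets such a $v$, so $\partial h_v=[g,g^\ast]_v^{Q_1\smallsetminus F_1}$ in $\overline{\cA}$. Thus $\overline{\cA}$ contains a copy of $\Gz_n(Q,F)$.

By Lemma~\ref{lma:shape} we may replace the generators $g_e^\vee$ and $b_v$ by $\partial g_e^\ast$ and $\partial a_v$, for $e\in F_1$ and $v\in F_0$. Then $\overline{\cA}$ is the free product of $\Gz_n(Q,F)$ and the tensor algebra of the acyclic complex spanned by the frozen $g_e^\ast,\partial g_e^\ast,a_v,\partial a_v$. By the K\"unneth formula, setting these to zero is a quasi-isomorphism. It sends $g_e^\vee$ to $0$ and $b_v$ to $[g,g^\ast]_v^{Q_1\smallsetminus F_1}$.
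\end{proof}

\section{The singular Legendrian of a quiver and a frozen subquiver}

\subsection{Chekanov--Eliashberg dg-algebras}
We recall the definition of Asplund--Ekholm \cite{AE}. Let $W$ be a Weinstein $2n$-manifold, and let $V\subset\partial W$ be a Weinstein neighborhood of a singular Legendrian. Write $V_0$ for its subcritical part and $l=\bigcup l_v$ for the cores of its top handles. Join $\partial W$ to $\R\times V$ by the handle $V_0\times T^\ast[-1,1]$, and double each $l_v$ across this handle to get a sphere. The dg-algebra of the singular Legendrian is the usual dg-algebra of this smooth link. Smooth components disjoint from $V$ may be added to the link, and we call them \emph{ordinary}. For $\La(Q,F)$, the non-frozen components are ordinary and $V$ is a neighborhood of the frozen ones.

We use the following published facts, over the field $\kk$ as in \cite{A}.
\begin{enumerate}[(F1)]
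\item\label{F1} \cite[Sections 1.2 and 2]{AE} The dg-algebra is a semifree extension of $\cB=CE^\ast(\partial l;V_0)$ by the Reeb chords of $l$ and the ordinary components. The chords and disks of $\cB$ lie in the middle of the handle, and no disk crosses the middle. The pair is a Legendrian isotopy invariant.
\item\label{F2} \cite[Theorem 1.2 and Section 4]{AE} Suppose that a component of $V$ is $T^\ast\La_v$, with one top handle. Its factor of $\cB$ has a natural quasi-isomorphism $\psi$ to $C_{-\ast}(\varOmega\La_v)$. This extends to a quasi-isomorphism to the dg-algebra with loop space coefficients on $\La_v$. Specializing these coefficients to $\kk$ makes $\La_v$ an ordinary component.
\item\label{F3} \cite[Section 1.1]{AE} With loop space coefficients, the dg-algebra of the unknot in $S^{2n-1}$, $n\geq3$, has cohomology $\kk$.
\item\label{F4} \cite[Section 1.2]{EL} A graded, spin, exact Lagrangian filling $L$ of a smooth link induces a map from its dg-algebra with loop space coefficients to chains on the spaces of paths in $L$ between the base points. The map respects differentials and concatenation, and on the coefficients it is induced by the inclusion into $L$.
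\end{enumerate}

We also need the standard principle that subcritical handles are invisible, which goes back to Cieliebak \cite{C}. A special case appears in \cite[Lemma 4.1]{A}.

\begin{lma}\label{lma:subcritical}
Attaching a subcritical handle to $W$ or to $V_0$, away from the link, does not change the pair $\cB\subset CE^\ast$ up to quasi-isomorphism.
\end{lma}

\begin{proof}
By \ref{F1}, both operations amount to attaching a subcritical handle to the ambient manifold of the smooth link. The attaching sphere has dimension at most $n-2$, so in general position no Reeb chord joins it to the link. For any $\mathfrak a>0$, a thin enough handle therefore leaves the chords of action less than $\mathfrak a$ unchanged.

The handle cobordism induces a map from the new pair to the old one. This map does not increase action, and its action preserving part counts only trivial strips. So it is triangular, hence an isomorphism, on the subalgebras generated by chords of action less than $\mathfrak a$. Thinning the handle further induces quasi-isomorphisms that do not increase action. The lemma follows in the direct limit $\mathfrak a\to\infty$.
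\end{proof}

\subsection{A front}
Let $N$ be an oriented $(n-1)$-manifold with a $0$-handle for each vertex and a $1$-handle $\{|t|\leq2,\ |y|\leq2\}\subset\R\times\R^{n-2}$ for each arrow, where $t$ increases from tail to head. Rounding the corners of $D^\ast N$ gives a subcritical Weinstein domain $P$ with $Z_0(Q)=P\times\C$. We regard $J^1N$ as a neighborhood of a page of this product.

For each vertex $v$ take a disk in its $0$-handle, and extend it by a finger into each adjacent end of a $1$-handle. On the resulting disk choose a function $f_v\geq0$ that vanishes transversely along the boundary and whose only critical point is a nondegenerate maximum in the $0$-handle. The unknot $\La_v$ is the saucer with front
\[
z=u_v\pm\tfrac23f_v^{3/2}.
\]
On the two fingers in the $1$-handle of $e$ we take
\[
\text{tail: } f=1-t-|y|^2,\quad u=3|y|^2-\kappa_e;\qquad\qquad
\text{head: } f=1+t-|y|^2,\quad u=0 .
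\]
Here $\kappa_e=0$ if $e\notin F_1$ and $\kappa_e=\frac43$ if $e\in F_1$, see Figure~\ref{fig:front}. Elsewhere the smooth function $u_v$ is arbitrary. Lower sheets have Maslov potential $0$ and upper sheets have potential $1$. The potential mod $2$ and the orientation of $N$ orient each $\La_v$.

This is the link $\La(Q,F)$. In \cite{A} the clasps and double points are specified by pictures. Our formulas fix these conventions so that, as in \cite[Section 4.1]{A}, all components carry the same Maslov potential and the chords have the degrees listed below.

\begin{figure}[!htb]
\centering
\begin{tikzpicture}[xscale=1.15,yscale=0.55]
\foreach \k/\x in {0/0,1.3333/6}{
\begin{scope}[xshift=\x cm]
\draw[thick,domain=-1.55:1.55,variable=\s,samples=61] plot({1-(\s)*(\s)},{2*(\s)*(\s)*(\s)/3-\k});
\draw[thick,blue,domain=-1.55:1.55,variable=\s,samples=61] plot({(\s)*(\s)-1},{2*(\s)*(\s)*(\s)/3});
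\node at (-1.8,-\k) {tail};
\node[blue] at (1.8,0) {head};
\end{scope}}
\draw[dashed] (0,-0.667)--(0,0.667);
\draw[dashed] (6,-2)--(6,0.667);
\node at (6,-0.667) {$\bullet$};
\end{tikzpicture}
\caption{The slice $y=0$ of the front at a non-frozen arrow (left) and at a frozen arrow (right). The chords and the double point lie over $t=0$.}\label{fig:front}
\end{figure}

We view a chord as an arrow from the component of its upper end to that of its lower end. If it lies at a critical point of index $i$ of the height difference between sheets whose potentials differ by $\delta$, then its degree is $1-\delta-i$ \cite{EES}.

Each component is simply connected, so a chord determines a path between two vertices in the graph $|Q|\simeq Z_0(Q)$. Its \emph{weight} is the class of this path in $H_1(|Q|,Q_0)=\Z^{Q_1}$. The same definition applies to the chords of $\cB$. A disk gives a homology between its positive and negative ends, so all differentials and cobordism maps preserve weights.

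\begin{lma}\label{lma:chords}
The Reeb chords of $\La(Q,F)$ in $J^1N$ are $a_v$ for $v\in Q_0$, $g_e$ for $e\notin F_1$, and $g_e^\ast$ for $e\in Q_1$, with degrees and weights as in \eqref{eq:A}. At a frozen arrow, $g_e$ has shrunk to a transverse double point.
\end{lma}

\begin{proof}
Write a saucer as $z=u+\frac23s^3$ with $s^2=f$, so that $dz=du+s\,df$. Its two sheets are parallel only at the maximum of $f$. This gives $a_v$, with $\delta=1$ and $i=n-1$.

In a $1$-handle let $s$ and $r$ be the parameters of the tail and the head. Their slopes agree when
\[
-s=r,\qquad(6-2s+2r)\,y=0 .
\]
The first equation forces $t=0$ and $|s|\leq1$, and the second then gives $y=0$ and $s=\pm1$. To second order, the height differences are
\[
z_{\rm tail}-z_{\rm head}=\tfrac43-\kappa_e+\tfrac12t^2+|y|^2\quad(s=1),\qquad
z_{\rm head}-z_{\rm tail}=\tfrac43+\kappa_e+\tfrac12t^2-5|y|^2\quad(s=-1).
\]
In both cases $\delta=1$, and the indices are $0$ and $n-2$. These are $g_e$ and $g_e^\ast$.
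\end{proof}

\subsection{The Hopf link}
The \emph{graded Hopf link} $H\subset S^{2n-1}$ consists of the head $S^{n-1}\subset\R^n$ and the tail $e^{i\theta}S^{n-1}$, for small $\theta>0$. The tail carries the Maslov potential transported from the head by the Reeb flow, raised by one. In particular, the flow takes the head to the tail with reversed orientation.

\begin{lma}\label{lma:hopf}
Let $n\geq3$.
\begin{enumerate}
\item The link $\La(\bullet\to\bullet,\varnothing)$ is isotopic to $H$ as a graded link.
\item The link $H$ bounds a graded exact Lagrangian $L\cong S^{n-1}\times\R$, in which the two components have opposite fundamental classes.
\end{enumerate}
\end{lma}

\begin{proof}
(1) The ungraded statement is well known. In both links the tail is a meridian of the head, that is, a round saucer centered on the head in a chart where the head is a cotangent fiber. For $H$, increase $\theta$ to $\pi/2$ and apply the Cayley transform from a point of the head. For the front, deform the tail through $f=\phi(t)-|y|^2$ to $\phi=\rho^2-(t+1)^2$. Keep $\phi(-1)>0$, and keep $\phi\leq1-t$ and $\phi'\leq0$ for $t\geq-1$. An intersection with the head would have $y=0$, $s=r$ and $s\phi'=r$. Then $s=r=0$ and $t=-1$, contradicting $\phi(-1)>0$. Now subtract $3|y|^2$ from both fronts and rescale the tail to unit size. As $\rho\to0$, the head converges to the fiber over its center.

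For the gradings, compare linearized homology from tail to head. In the front it is spanned by $g_e$, of degree $0$. A perturbed Reeb push-off of a saucer, with potential raised by $\delta$, has three such chords, of degrees $1-\delta$, $2-n-\delta$ and $1-n-\delta$. The first cannot cancel, so $\delta=1$.

(2) We use Polterovich's surgery \cite{P}, graded as in \cite{S}. Let $\zeta$ be an embedded curve in the sector $0\leq\arg\leq\theta$ of $\C\smallsetminus0$ that comes in along the first ray and leaves along the second. Put $L=\zeta\cdot S^{n-1}\subset\C^n$. It is simply connected, hence exact and spin. Its phase $\arg\zeta'+(n-1)\arg\zeta$ changes by $n\theta-\pi$ from one end to the other, whereas the Reeb flow changes the phase by $n\theta$. A drop by $\pi$ raises the potential by one, as at a cusp, so $L$ is graded. Finally, $L$ joins $x$ to $e^{i\theta}x$, and this map reverses the orientations of the two components.
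\end{proof}

The frozen part of $\La(Q,F)$ has as neighborhood $V$ a plumbing of the $T^\ast\La_v$. As in \cite{A}, we take $V_0$ to be a neighborhood of a copy of the graph $|F|$ that runs through the double points and meets each sphere in a star.

\begin{lma}\label{lma:boundary}
Let $n\geq4$. The graded link $\partial l\subset\partial V_0$ is $\La(F,\varnothing)\subset\partial Z_0(F)$, with $n-1$ in place of $n$.
\end{lma}

\begin{proof}
Build $V_0$ from a ball at the center of each star, a ball at each double point, and $1$-handles along the arcs between them. Then $\partial l$ is the oriented connected sum, across the $1$-handles, of an unknot for each vertex and the link of each double point. At a double point the height of the tail over the head has a nondegenerate minimum, and the potential of the tail is higher by one. So, up to deformation, the tail is a small positive rotation of the head in $\C^{n-1}$, and the link of the double point is $H$.

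Cut the front of $\La(F,\varnothing)$ along $t=\pm\frac32$ in each $1$-handle. By Lemma~\ref{lma:hopf}, this exhibits it as the same connected sum. In both cases the grading extends over the $1$-handles in the unique way compatible with the Maslov potentials.
\end{proof}

\section{Proof of the main theorem}

Let $\cB^+\subset\cC$ be the pair of dg-algebras of $\La(Q,F^+)$. Stopping $Z_0(Q)=P\times\C$ at a page attaches only subcritical handles, and turns the boundary into $P\times\R$. By Lemma~\ref{lma:subcritical} we may compute $\cC$ there. By \ref{F1}, it is then generated over $\cB^+$ by the chords of Lemma~\ref{lma:chords}.

\subsection{Restriction to a vertex or an arrow}
Let $\widetilde Q$ be the cover of $Q$ with vertex set $Q_0\times(\Z/3)^{Q_1}$ and an arrow $(v,x)\to(w,x+e)$ for each $e\colon v\to w$ and each $x$. It has no loops, and at most one arrow joins any two vertices. A semifree dg-algebra $\mathcal D$ with a weight grading lifts to $\widetilde Q$ by the same rule. For $S\subset\widetilde Q_0$, let $\mathcal D_S$ be the quotient of the lift by the idempotents outside $S$. A weight preserving quasi-isomorphism is a homotopy equivalence, so it induces a quasi-isomorphism of these quotients.

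We use two kinds of sets $S$: a lift $\{v\}$ of a vertex, and the ends $\{v,w\}$ of a lift of a non-frozen arrow. These ends are distinct even if the arrow is a loop.

\begin{lma}\label{lma:restrict}
For these $S$, the pair $\cB^+_S\subset\cC_S$ is quasi-isomorphic to the dg-algebra with loop space coefficients of an unknot, respectively of $H$, in a Darboux ball of $\partial Z_0(\widetilde Q)$.
\end{lma}

\begin{proof}
Disks lift to covers, so the lift of $\cC$ is the dg-algebra of the lifted link. Killing an idempotent deletes the corresponding top handle. What remains of $V$ is $\bigsqcup_{v\in S}T^\ast\La_v$ with some $0$- and $1$-handles attached. Remove these by Lemma~\ref{lma:subcritical} and apply \ref{F2}. Then retract the unused fingers and apply Lemma~\ref{lma:hopf}(1).
\end{proof}

The orientation of $\La_v$ singles out a generator $\omega_v$ of $H_{-\ast}(\varOmega\La_v)=\kk[\omega_v]$, of degree $2-n$. By \ref{F3} and Lemma~\ref{lma:subcritical}, the cohomology of $\cC_{\{v\}}$ is $\kk$. So a cycle representing $\omega_v$ has a primitive in $\cC_{\{v\}}$, unique up to boundaries. After specializing the coefficients to $\kk$, this primitive becomes a cycle in the ordinary dg-algebra of the unknot. Its class $\eta(\La_v)$ depends only on the oriented unknot.

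\begin{dfn}
A weight preserving quasi-isomorphism $\sigma\colon\cB^+\to\Gz_{n-1}(F^+)$ is \emph{normalized} if there is one constant $c\in\kk^\times$ such that, for every $v$, the class $b_v$ corresponds to $c\,\omega_v$ after restriction to $\{v\}$.
\end{dfn}

\subsection{The differential}

\begin{lma}\label{lma:main}
Suppose that a normalized $\sigma$ exists. Then there is a square as in Theorem~\ref{thm:main} whose maps preserve weights. For $v\notin F_0$, the class $h_v$ corresponds to $-c\,\eta(\La_v)$ after restriction to $\{v\}$.
\end{lma}

\begin{proof}
Let $\cA$ be the pushout of $\cC$ along $\sigma$. It is quasi-isomorphic to $\cC$ and has the form \eqref{eq:A}, so Lemma~\ref{lma:shape} describes its differential.

The algebra $\cA_{\{v\}}$ is generated by $a_v$ and $b_v$, with $\partial a_v=\lambda_vb_v$. Its cohomology is $\kk$, so $\lambda_v\neq0$. Rescale $a_v$ so that $\lambda_v=1$.

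Let $S=\{v,w\}$ be the ends of a lift of a non-frozen arrow $e$. In $\cA_S$ we have
\[
\partial a_v=b_v-\alpha_e\,g_eg_e^\ast,\qquad\partial a_w=b_w+\beta_e\,g_e^\ast g_e .
\]
By Lemmas~\ref{lma:restrict} and \ref{lma:hopf}(2) and by \ref{F4}, there is a map
\[
\varepsilon\colon H^\ast(\cA_S)\longrightarrow H_{-\ast}(\varOmega L)=\kk[\omega],\qquad|\omega|=2-n,
\]
which is multiplicative on composable classes. Here we have identified all path spaces of the simply connected $L$ with $\varOmega L$. The two ends of $L$ have opposite fundamental classes, so we may choose $\omega$ with $\varepsilon(b_v)=c\,\omega$ and $\varepsilon(b_w)=-c\,\omega$. For degree reasons, $\varepsilon(g_e)=\mu$ and $\varepsilon(g_e^\ast)=\nu\omega$ with $\mu,\nu\in\kk$. The two relations above now give
\[
c=\alpha_e\,\mu\nu,\qquad c=\beta_e\,\mu\nu .
\]
Hence $\alpha_e=\beta_e\neq0$.

By \ref{F2}, unfreezing the vertices outside $F_0$ replaces the pair $\Gz_{n-1}(F^+)\subset\cA$ by $\Gz_{n-1}(F)\subset\overline{\cA}$. Lemma~\ref{lma:cancel} therefore connects the pair $\cB\subset CE^\ast(\La(Q,F);Z_0(Q))$ to $G$ by a zigzag of quasi-isomorphisms. Since this pair is semifree, the zigzag can be replaced by a single commutative square. The last claim holds because $h_v=-a_v$, and $a_v$ is a primitive of $c\,\omega_v$ in $\cA_{\{v\}}$.
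\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $F_1=\varnothing$ and $n\geq3$. By \ref{F2}, $\cB^+$ is quasi-isomorphic to $\prod_v\kk[\omega_v]$. So a normalized $\sigma$ exists, with $c=1$, and Lemma~\ref{lma:main} applies.

Now let $n\geq4$ and let $F$ be arbitrary. By Lemma~\ref{lma:boundary}, $\cB^+$ is the dg-algebra of $\La(F^+,\varnothing)$ with $n-1$ in place of $n$. The case just proved gives a weight preserving quasi-isomorphism $\sigma\colon\cB^+\to\Gz_{n-1}(F^+)$, under which $b_v$ corresponds to $-\eta(\partial l_v)$ after restriction to $\{v\}$. The oriented pairs $(\La_v,l_v)$, each a sphere with a disk in it, are all diffeomorphic. Hence the quasi-isomorphism $\psi$ of \ref{F2} sends $-\eta(\partial l_v)$ to the same nonzero multiple of $\omega_v$ for every $v$. Thus $\sigma$ is normalized, and Lemma~\ref{lma:main} completes the proof.
\end{proof}

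\end{document}
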